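\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ck}{\mathbf{Ck}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eop}{\hfill$\Box$}

\title{Locally finite knowledge structures\\ from chains of finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} In the canonical structure of the multi-agent S5
logic, many connected components, or cells, may hold the same formulas in
common knowledge. R.~S.~Simon proved that when these formulas are finitely
generated and the cells are infinite, a continuum of them are locally finite
and a continuum of them contain infinitely many uncountable possibility sets.
We give a short proof of both statements from one construction. Copies of a
cell are placed along the integers, and neighbouring copies are joined with
the knowledge of the agents cut off at a finite depth. Periodic depths give a
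finite cell, depths tending to infinity give a locally finite cell with the
original common knowledge, and Baire Category does the counting. The proof
also yields a continuum of cells in which every possibility set is a Cantor
set, which answers a question of Simon.

\section{Introduction}

\subsection{Local finiteness}

A player who regards only finitely many states as possible can calculate her
expected payoff against any strategies of her opponents, measurable or not.
For this reason Simon (2011) singled out local finiteness as a desirable
property of games of incomplete information, and he studied whether it is
reflected in the formulas that the players know in common. For finitely
generated sets of formulas his answer is negative, unless the formulas force
the whole structure to be finite. Our purpose is to give a simple proof of
this result.

\subsection{Formulas and cells}

Fix non-empty finite sets $X$ of primitive propositions and $J$ of agents.
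The set $\mathcal L$ of \emph{formulas} is generated from $X$ by $\neg$,
$\wedge$ and the operators $k_j$ for $j\in J$. A \emph{Kripke structure} is a
set of points, with a truth assignment for $X$ at each point and a partition
of the points for each agent. The members of the partition of $j$ are her
\emph{possibility sets}. The formula $k_jg$ is true at a point when $g$ is true
throughout the possibility set of $j$ containing that point.

Two points are \emph{adjacent} if some possibility set contains both, and the
connected components of this relation are the \emph{cells}. A cell has
\emph{finite fanout} if all of its possibility sets are finite. We are
concerned with the cells of the canonical Kripke structure $\Omega$, which is
recalled in Section 2. For such a cell $C$, let $F(C)$ be the set of formulas
held in common knowledge in $C$.

\textbf{Main Theorem:} \emph{Let $C$ be a cell of $\Omega$ such that $F(C)$ is
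finitely generated. If $C$ is finite, then it is the only cell $C'$ with
$F(C')=F(C)$. If $C$ is infinite, then}

(1) \emph{there is a continuum of cells $C'$ with $F(C')=F(C)$, each containing
a continuum of possibility sets, all of them Cantor sets;}

(2) \emph{there is a continuum of cells $C'$ of finite fanout with
$F(C')=F(C)$;}

(3) \emph{the sizes of the possibility sets in $C$ have no finite bound.}

This contains Theorem 1, Theorem 2 and Corollary 1 of Simon (2011). In place
of (1), he obtained cells with infinitely many possibility sets of continuum
cardinality. Whether all the possibility sets could be made Cantor sets is his
Question 5.

\subsection{Earlier work}

Fagin, Halpern and Vardi (1991) described the points where a formula $f$ is
common knowledge through a hierarchy of finite models, one for each depth of
formulas. Simon (1999) applied Baire Category to the cells of $\Omega$, and he
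joined a sequence of finite models into a cell of finite fanout dense in all
of $\Omega$. For a general $f$, the obstacle to this method, pointed out in
Simon (2011), is that $f$ must stay true at the places where the models are
joined. That paper proceeds instead by two separate constructions, both
climbing the hierarchy level by level. They rest on results of Simon (1999,
2001) and on an analysis of how the hierarchy branches, with different
arguments for two agents and for more than two. Finite fanout requires also
growth conditions on the levels, and a proof that certain sets can be removed
without disconnecting the finite models. We know of no other proof.

We return to the idea of joining finite models, but we join neighbouring
models at all of their points at once. That $f$ stays true is then the usual
induction for a filtration (see Blackburn, de Rijke and Venema 2001,
Section 2.3). The joins alternate between the agents, as in the electronic
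mail game of Rubinstein (1989), and the resulting structure is a variation on
the product of two Kripke structures, familiar from Baltag, Moss and Solecki
(1998). To count cells we use the argument of Mycielski (1964). It frees us
from finding an invariant that distinguishes a continuum of cells: we need only
tell a finite cell from an infinite one. Apart from three textbook facts about
$\Omega$, everything used is proved below.

Section 2 contains the background and the counting argument. In Section 3 we
give the construction and prove (1) and (3), and in Section 4 we prove (2).
Section 5 locates the use of finite generation.

\section{Background}

\subsection{The canonical structure}

The points of $\Omega$ are the maximal consistent sets of formulas of the
multi-agent S5 logic. A primitive proposition is true at $z\in\Omega$ if it
belongs to $z$. The possibility set $P^j(z)$ consists of the points containing
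the same formulas of the form $k_jg$ as $z$ does. The \emph{depth} of a formula
is the greatest number of nested knowledge operators in it. We write
$y\equiv_n z$ if $y$ and $z$ contain the same formulas of depth at most $n$,
and we put $[g]:=\{z\in\Omega\mid g\in z\}$. The following facts are standard
(Halpern and Moses 1992; Blackburn, de Rijke and Venema 2001).

(i) $\Omega$ is a closed subset of the Cantor space $\{0,1\}^{\mathcal L}$. The
sets $[g]$ are open and closed and form a base for its topology.

(ii) A formula is true at $z\in\Omega$ if and only if it belongs to $z$. For any
point $s$ of any Kripke structure, the set $\phi(s)$ of formulas true at $s$ is
a point of $\Omega$. We call $\phi$ the \emph{canonical map}.

(iii) The relation $\equiv_n$ has finitely many classes, each of the form
$[e]$ for some formula $e$.

\subsection{Kripke structures}

In any Kripke structure let $\rho(s,s')$ be the least number of steps between
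adjacent points that lead from $s$ to $s'$. This distance is infinite between
different cells. With $Eg:=\bigwedge_{j\in J}k_jg$, the formula $E^ig$ is true
at $s$ exactly when $g$ is true at all points within distance $i$ of $s$. We
record two more observations.

(iv) Two points with the same truth assignment for $X$ and the same possibility
set for every agent satisfy the same formulas, and so in $\Omega$ they are
equal. Indeed, every formula is a Boolean combination of primitive propositions
and formulas $k_jg$.

(v) The set $\{(y,z)\in\Omega^2\mid\rho(y,z)\le n\}$ is compact. Indeed,
adjacency is a closed and reflexive relation on $\Omega$, so this set is a
projection of the compact set of paths $(z_0,\dots,z_n)$.

The next lemma is well known; compare Lemma 5 of Simon (1999).

\textbf{Lemma A:} \emph{Let $P$ be a possibility set of $j$ in some Kripke
structure, and let $s\in P$. If $\phi(P)$ is finite, then
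$\phi(P)=P^j(\phi(s))$.}

\textbf{Proof:} The points of $P$ agree on every formula $k_jg$, so
$\phi(P)\subseteq P^j(\phi(s))$. If $z$ is outside the finite set $\phi(P)$,
then some formula $g\notin z$ is true throughout $P$. Hence $k_jg\in\phi(s)$
and $z\notin P^j(\phi(s))$. \eop

\subsection{Common knowledge}

A formula $f$ is \emph{common knowledge} at the points of the closed set
$$\Ck(f):=\bigcap_{i\ge0}\,[E^if],$$
which is the union of the cells of $\Omega$ throughout which $f$ is true. Thus
$F(C)$ is the set of formulas true throughout $C$. By (i) the closure of $C$ is
$\overline C=\{z\mid F(C)\subseteq z\}$, and
$$F(C')=F(C)\quad\mbox{if and only if}\quad\overline{C'}=\overline C.$$
A finite cell is its own closure, so the finite case of the Main Theorem
follows.

The set $F(C)$ is \emph{finitely generated} if it contains a formula $f$ (the
conjunction of the generators) such that each member of $F(C)$ is implied by
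some $E^if$. In that case every point of $\Ck(f)$ contains $F(C)$, and so
$\overline C=\Ck(f)$. Through the end of Section 4 we make the following
assumption.

\textbf{Assumption:} \emph{$C$ is an infinite cell, $f$ is a formula of depth
$d$, and $K:=\Ck(f)$ is the closure of $C$.}

A cell will be called \emph{dense} if its closure is $K$. The dense cells are
exactly the cells $C'$ with $F(C')=F(C)$, and none of them is finite. There
must be at least two agents, since with one agent a cell is a single
possibility set and is finite by (iv).

Simon (2011) states his theorems for \emph{generative} formulas $f$. Part of
that definition is that $\Ck(f)$ is the closure of more than one cell. Such
cells are infinite, so our assumption covers every generative formula.

\subsection{Counting cells}

The last paragraph of the following proof is the argument of Mycielski (1964).

\textbf{Lemma 1:} \emph{Let $Y$ be a non-empty complete metric space and let
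$\Phi:Y\to K$ be continuous. Suppose that the image of every non-empty open set
meets both a finite cell and a dense cell. If $G_1,G_2,\dots$ are open and dense
in $Y$, then $\Phi(\bigcap_nG_n)$ meets a continuum of dense cells.}

\textbf{Proof:} Let $g_1,g_2,\dots$ be the formulas true somewhere in $K$. The
union of the cells meeting $[g_n]$ is the open set
$\bigcup_i[\neg E^i\neg g_n]$. It contains all dense cells, so its inverse
image is open and dense in $Y$. After intersecting $G_n$ with this inverse
image, we may assume that every cell meeting $\Phi(\bigcap_nG_n)$ is dense.

The pairs $(y,y')$ with $\rho(\Phi(y),\Phi(y'))>n$ form an open subset of $Y^2$,
by (v). It is dense, since it contains every pair with $\Phi(y)$ in a finite
cell and $\Phi(y')$ in a dense cell. Let $W_n$ be its intersection with
$(G_1\cap\dots\cap G_n)^2$, again open and dense.

Starting from $U_\emptyset=Y$, choose non-empty open sets $U_\sigma$ for the
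binary strings $\sigma$ of length $n=1,2,\dots$ as follows. First let
$U_\sigma$ be a ball of diameter at most $1/n$ whose closure lies in the set
chosen for the first $n-1$ digits of $\sigma$. Then, for each of the finitely
many pairs $\sigma\ne\tau$ of length $n$ in turn, shrink $U_\sigma$ and $U_\tau$
so that $U_\sigma\times U_\tau\subseteq W_n$. By completeness each infinite
binary sequence determines a point lying in the sets of all its initial
segments. Two different sequences determine a pair that is in $W_n$ for all
large $n$. So these points belong to $\bigcap_nG_n$, and $\Phi$ sends them to
pairwise different cells. \eop

\section{Uncountably many cells of Cantor sets}

This section is devoted to

\textbf{Theorem 1:} \emph{There is a continuum of dense cells in which every
possibility set is a Cantor set. Each of these cells contains a continuum of
possibility sets.}

We begin with the construction that serves for both theorems. For $x\in C$,
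let $P^j_n(x)$ be the set of points of $C$ that agree with $x$ on all formulas
$k_jg$ of depth at most $n$. For fixed $j$ and $n$ these sets partition $C$,
and $P^j(x)\subseteq P^j_n(x)$.

Call a pair of integers $\{t,t+1\}$ a \emph{link}. Choose one agent. The link
belongs to her if $t$ is even, and to each of the other agents if $t$ is odd.
Thus every link belongs to somebody, and the links of any one agent partition
$\Z$.

Let $H$ be the set of all functions $h:\Z\to\{d,d+1,\dots\}$. For $h\in H$
define the \emph{chain} $\M_h$ to be the following Kripke structure on
$\Z\times C$. The truth assignment at $(t,x)$ is that of $x$, and the
possibility sets of agent $j$ are
$$\{t,t+1\}\times P^j_{h(t)}(x),\qquad
\mbox{where $\{t,t+1\}$ belongs to $j$ and $x\in C$.}$$
We call $\{t\}\times C$ the \emph{layer} $t$. Let $\phi_h$ be the canonical map
of $\M_h$, and let $C_h\subseteq\Omega$ be its image.

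\textbf{Lemma 2:} \emph{Let $h,h'\in H$, $t\in\Z$, $x\in C$ and $n\ge0$.}

\textbf{(a)} \emph{If $h\ge n$ on $[t-n,t+n]$, then $\phi_h(t,x)\equiv_nx$.}

\textbf{(b)} \emph{If $h=h'$ on $[t-n,t+n]$, then
$\phi_h(t,x)\equiv_n\phi_{h'}(t,x)$.}

\textbf{(c)} \emph{If $h(t-1)\le n$ and $h(t)\le n$, then
$\phi_h(t,x)=\phi_h(t,y)$ for all $y\in C$ with $y\equiv_nx$.}

\textbf{Proof:} We prove (a) and (b) by induction on $n$, for all $t$ and $x$
together. The case $n=0$ is clear. For $n\ge1$ it suffices to consider a
formula $k_jg$ with $g$ of depth less than $n$. Let $\{s,s+1\}$ be the link of
$j$ containing $t$. The induction hypothesis applies in both layers $s$ and
$s+1$.

\textbf{(a)} By the induction hypothesis, $k_jg$ is true at $(t,x)$ if and only
if $g\in y$ for all $y\in P^j_{h(s)}(x)$. If $k_jg\in x$, then because
$h(s)\ge n$ every such $y$ contains $k_jg$, and hence $g$. If $k_jg\notin x$,
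then $g\notin y$ for some $y\in P^j(x)\subseteq P^j_{h(s)}(x)$.

\textbf{(b)} The possibility set of $j$ at $(t,x)$ is the same in the two
chains, and by the induction hypothesis $g$ is true at the same points of it.

\textbf{(c)} The points $(t,x)$ and $(t,y)$ have the same truth assignment and
the same possibility sets, so (iv) applies. \eop

\textbf{Lemma 3:} \emph{For every $h\in H$ the set $C_h$ is a cell of finite
fanout contained in $K$, and $\phi_h$ maps each possibility set onto a
possibility set of the same agent. If $h$ is periodic, then $C_h$ is finite. If
$h(t)\to\infty$ as $t\to+\infty$, then $C_h$ is dense.}

\textbf{Proof:} By Lemma 2c and (iii), each layer has a finite image. A
possibility set lies in two layers, so by Lemma A it is mapped onto a finite
possibility set of the same agent. Each layer is connected, because $C$ is
connected and $P^j(x)\subseteq P^j_n(x)$, and $(t,x)$ is adjacent to $(t+1,x)$.
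Hence $C_h$ is connected and contains every possibility set that it meets, and
it is a cell of finite fanout. Lemma 2a with $n=d$ shows that $f$ is true
throughout $C_h$, so $C_h\subseteq K$.

If $h$ has period $p$, then translation by $2p$ is an automorphism of $\M_h$,
and $C_h$ is the image of $2p$ layers. If $h(t)\to\infty$ as $t\to+\infty$,
then by Lemma 2a $\phi_h(t,x)$ converges to $x$ for every $x\in C$, so $C_h$ is
dense. \eop

Lemmas 1, 2 and 3 are all that Section 4 requires. For Theorem 1 we must also
separate neighbouring layers, which we do by their distance from a formula.
(Simon (2011) uses the formulas $E^ig$ in a related way to separate cells.)

\textbf{Lemma 4:} \emph{Let $n\ge d$ and $h(t):=\max(n,t)$. There is an integer
$t_0$ such that $\phi_h(t,x)\ne\phi_h(t+1,x)$ for all $t\le t_0$ and all
$x\in C$.}

\textbf{Proof:} The constant function $n$ gives a finite cell. As $K$ is
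infinite, some formula $g$ is false throughout that cell and true somewhere in
$K$. Since $C_h$ is dense, $g$ is true somewhere in $\M_h$, but by Lemma 2b it
is false in all sufficiently negative layers. Let $(a,y)$ be a point of $\M_h$
where $g$ is true, with $a$ as small as possible.

Fix $x\in C$ and let $l:=\rho(x,y)$. We claim that for $t\le a-2l$ the distance
in $\M_h$ from $(t,x)$ to the set where $g$ is true is exactly $a-t$. It is at
least $a-t$, since a step changes the layer by at most one. On the other hand,
if $u\in C$ and $v\in P^j(u)$, then one can go from any $(s,u)$ to $(s+2,v)$ in
two steps: one of the two links crossed belongs to $j$, and we change $u$ to
$v$ while crossing that one. So $2l$ steps lead from $(t,x)$ to $(t+2l,y)$, and
$a-t-2l$ further steps lead to $(a,y)$. This proves the claim.

Consequently, for $t<a-2l$ the formula $E^{a-t-1}\neg g$ is true at $(t,x)$ and
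false at $(t+1,x)$. This bound on $t$ depends on $x$. However, by Lemma 2c, for
$t<0$ it is enough to consider one $x\in C$ from each class of $\equiv_n$ that
meets $C$, and there are finitely many classes. \eop

\textbf{Proof of Theorem 1:} Call $z\in\Omega$ \emph{$n$-split} if for every
agent $j$ there is a point $z_j\in P^j(z)$ with $z_j\ne z$ and $z_j\equiv_nz$.
This is an open condition. Indeed, if $[e]$ is the class of $z$ under
$\equiv_n$ and $g_j\in z\setminus z_j$, then the formula
$$e\wedge\bigwedge_{j\in J}\Bigl(\neg k_j\neg(e\wedge g_j)\ \wedge\
\neg k_j\neg(e\wedge\neg g_j)\Bigr)$$
is true at $z$ and is true only at $n$-split points. Let $G_n$ be the set of
$z\in K$ such that all points within distance $n$ of $z$ are $n$-split. By (v)
the complement of $G_n$ in $K$ is the projection of a compact set, so $G_n$ is
open in $K$. Clearly $G_{n+1}\subseteq G_n$.

Next we show that these sets are dense in $K$. Given $x\in C$ and $n\ge d$, take
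$h$ and $t_0$ from Lemma 4 and put $x_n:=\phi_h(t_0-n,x)\in K$. Because
$\phi_h$ maps possibility sets onto possibility sets, any point $z$ within
distance $n$ of $x_n$ has the form $\phi_h(t,y)$ with $t\le t_0$. For an agent
$j$, let $\{t,t'\}$ be her link containing $t$, and put
$z_j:=\phi_h(t',y)\in P^j(z)$. Then $z_j\ne z$ by Lemma 4, and
$z_j\equiv_ny\equiv_nz$ by Lemma 2a. Thus $x_n\in G_n$. Lemma 2a gives also
$x_n\equiv_nx$, so the $x_n$ converge to $x$. As the sets $G_n$ decrease, the
closure of each of them contains $C$, and therefore equals $K$.

Every non-empty open subset of $K$ meets the dense cell $C$. It meets a finite
cell too, since for $x\in C$ and $h$ constantly equal to $n\geq d$ we have
$\phi_h(0,x)\equiv_nx$ with $C_h$ finite. So Lemma 1 applies to the identity
map of $K$, and $\bigcap_nG_n$ meets a continuum of dense cells.

Every point of such a cell is $n$-split for all large $n$, so no possibility
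set in the cell has an isolated point. Possibility sets are non-empty closed
subsets of $\{0,1\}^{\mathcal L}$, hence these are Cantor sets. Lastly, by (iv)
a cell with $\kappa$ possibility sets has at most $2^{|X|}\kappa^{|J|}$ points,
so here $\kappa$ is the cardinality of the continuum. \eop

Part (3) of the Main Theorem now follows in the same way as in Simon (2011).

\textbf{Corollary 1:} \emph{For every agent $j$ and every positive integer $m$,
the cell $C$ contains a possibility set of $j$ with at least $m$ points.}

\textbf{Proof:} By Theorem 1 some possibility set of $j$ in $K$ is infinite.
Choose mutually exclusive formulas $g_1,\dots,g_m$, each true somewhere in it.
The formula $\bigwedge_i\neg k_j\neg g_i$ is true somewhere in $K$, and hence at
some $x\in C$. Then $P^j(x)$ meets each of the disjoint sets $[g_i]$. \eop

\section{Finite fanout}

All the cells $C_h$ have finite fanout, so it remains only to count the dense
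ones.

\textbf{Theorem 2:} \emph{There is a continuum of dense cells with finite
fanout.}

\textbf{Proof:} Give $H$ the product of the discrete topologies, which is
induced by a complete metric. Fix $x\in C$ and define $\Phi:H\to K$ by
$\Phi(h):=\phi_h(0,x)$. This map is continuous by Lemma 2b, and the cell of
$\Phi(h)$ is $C_h$. Finitely many prescribed values of $h$ can be extended to a
periodic function, and also to a function tending to infinity. So by Lemma 3
the image of every non-empty open set meets both a finite cell and a dense
cell. Lemma 1, with $G_n=H$ for all $n$, gives a continuum of dense cells among
the $C_h$. \eop

This completes the proof of the Main Theorem.

\section{Infinite generation}

The chains $\M_h$ can be built from any infinite cell $C$. Finite generation
enters through the fact that $\overline C$ is the union of all the cells
throughout which one formula is true. The uniform bound $h\ge d$ then keeps
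$C_h$ inside $\overline C$, and it leaves us free to make $h$ either periodic
or divergent.

Without finite generation both theorems can fail, as examples in Simon (2011)
show. The Bernoulli shift in Section 1.7 of that paper has infinite dense
cells, although none of its possibility sets has more than two points. The
compact cell in Section 5 of that paper is infinite, yet no other cell holds
the same formulas in common knowledge.

\section{References}

\begin{description}

\item[Baltag, A., Moss, L.S. and Solecki, S. (1998),] ``The Logic of Public
Announcements, Common Knowledge, and Private Suspicions,'' \emph{Proceedings
of TARK VII}, pp.~43--56.

\item[Blackburn, P., de Rijke, M. and Venema, Y. (2001),] \emph{Modal Logic},
Cambridge University Press.

\item[Fagin, R., Halpern, J.Y. and Vardi, M.Y. (1991),] ``A Model-Theoretic
Analysis of Knowledge,'' \emph{Journal of the ACM} 38, pp.~382--428.

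\item[Halpern, J.Y. and Moses, Y. (1992),] ``A Guide to Completeness and
Complexity for Modal Logics of Knowledge and Belief,'' \emph{Artificial
Intelligence} 54, pp.~319--379.

\item[Mycielski, J. (1964),] ``Independent Sets in Topological Algebras,''
\emph{Fundamenta Mathematicae} 55, pp.~139--147.

\item[Rubinstein, A. (1989),] ``The Electronic Mail Game: Strategic Behavior
under `Almost Common Knowledge','' \emph{American Economic Review} 79,
pp.~385--391.

\item[Simon, R.S. (1999),] ``The Difference between Common Knowledge of
Formulas and Sets,'' \emph{International Journal of Game Theory} 28,
pp.~367--384.

\item[Simon, R.S. (2001),] ``The Generation of Formulas Held in Common
Knowledge,'' \emph{International Journal of Game Theory} 30, pp.~1--18.

\item[Simon, R.S. (2011),] ``Locally Finite Knowledge Structures,''
arXiv:1110.3068.

\end{description}

\end{document}
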